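\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\uw}{\underline{w}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\eps{\varepsilon}

\title{Pitchfork bifurcation along a curved parameter ramp:\\ the geometry of the quench selects the pattern}
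\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the Allen--Cahn equation when a parameter ramp with a weakly curved onset surface travels through the medium. We show that the shape of this surface determines the stable patterns in the wake. If the surface has $N$ tips, there are exactly $2^N$ stable large-scale patterns: each tip carries one of the two phases and imposes it on its basin under the gradient flow of the surface. An open and dense set of bounded initial data is attracted to these patterns. Behind a convex quench there are exactly two stable solutions, and neither has a domain wall. The results hold in every space dimension and for every positive speed below the linear spreading speed. They are uniform in the critical scaling of slow ramps, where the inner problem is the Painlev\'e-II equation with drift.
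\end{abstract}

\section{Introduction}

A homogeneous state that is destabilized everywhere at once usually breaks up into domains separated by defects. The aim of directional quenching is to control this outcome by moving the onset of instability through the medium; see \cite{GS} for a review. In the simplest case, the instability is a pitchfork bifurcation, the two bifurcating states are the phases, and the defects are domain walls.

For the ramp $-\tanh(\eps x)$ in one space dimension, the front that leaves a single phase behind was analyzed in \cite{GKSV} for speeds in $[0,2)$. Goh, Kaper, and Scheel \cite{GKS} treated the critical speeds of order $\eps^{1/3}$, where the front is described by a Painlev\'e-II equation with drift. More recent work on moving ramps concerns the complex Ginzburg--Landau equation, again on the line \cite{GKPR}. In the plane, walls and stripes perpendicular to a straight, step-like quench were constructed in \cite{MS1,Mon}, and a perturbative theory of the contact angle was given in \cite{MS2}. A perpendicular wall for a straight, stationary, linear ramp was constructed in \cite{CKS}. For the Cahn--Hilliard equation, Krekhov \cite{Kre} reported that modulating the quench line can produce cellular patterns.

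The paper \cite{GKS} ends with an open question: how does the geometry of the ramp affect the patterns that are possible in its wake? The rigorous results just listed construct particular solutions behind flat quenches. Here we answer the question for weakly curved quenches, by describing all stable patterns and the fate of generic solutions.

In a frame that moves with the quench, we consider
\begin{equation}\label{e:phys}
u_t=\Delta u+c_0u_x-\tanh\!\big(\eps\,(x-\delta_0^{-1}\Gamma(\delta_0y))\big)\,u-u^3,\qquad \bx=(x,y)\in\R\times\R^d,\quad d\geq1.
\end{equation}
The function $\Gamma$ gives the shape of the onset surface, and $\delta_0$ is the size of its curvature. As in \cite{GKS}, we measure $u$, $\bx$, and $t$ in units of $\eps^{1/3}$, $\eps^{-1/3}$, and $\eps^{-2/3}$. This gives
\begin{equation}\label{e:main}
u_t=\Delta u+cu_x+\mu u-u^3,\qquad \mu=\mu(s)=-\frac{\tanh(\alpha s)}{\alpha},\qquad s=x-\delta^{-1}\Gamma(\delta y),
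\end{equation}
with $\alpha=\eps^{2/3}$, $c=\eps^{-1/3}c_0$, and $\delta=\eps^{-1/3}\delta_0$. Note that $\alpha c^2=c_0^2$. As $\alpha\to0$, the ramp becomes the linear ramp $\mu=-s$ of \cite{GKS}.

\begin{definition}
A smooth function $\Gamma:\R^d\to\R$ is an \emph{admissible shape} if it is bounded above, its derivatives of each positive order are bounded, its critical points are nondegenerate, and $\liminf_{|Y|\to\infty}|\nabla\Gamma(Y)|>0$. Its local maxima $Y_1,\dots,Y_N$ are the \emph{tips}. The \emph{basin} $A_j$ is the set of points whose orbit under $\dot Y=\nabla\Gamma(Y)$ converges to $Y_j$.
\end{definition}

Following the gradient upward shows that an admissible shape satisfies $\Gamma(Y)\leq C-\gamma|Y|$ for some $C,\gamma>0$. The basins are open. They cover $\R^d$ up to the stable manifolds of the other critical points, which have dimension at most $d-1$. For $d=1$, the basins are the intervals between the local minima of $\Gamma$, that is, between the notches of the quench.

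\begin{definition}
A bounded stationary solution $u$ of \eqref{e:main} is \emph{stable} if
\begin{equation}\label{e:stable}
\int\rme^{cx}\big(|\nabla\psi|^2+(3u^2-\mu)\psi^2\big)\,\rmd\bx\geq0\qquad\text{for all }\psi\in C_c^\infty(\R^{1+d}).
\end{equation}
\end{definition}

This is a weak requirement. If it fails, the linearization has a compactly supported initial condition that grows exponentially at fixed points in space.

In Section \ref{s:front} we construct a positive stationary solution $h$, with $h\sim\sqrt\mu$ in the wake $s\to-\infty$ and $h\to0$ as $s\to\infty$. The solutions $\pm h$ are the single-phase fronts. By a \emph{limit point} of a solution $u(t)$, we mean a locally uniform limit of $u(t_k)$ with $t_k\to\infty$.

\begin{theorem}[Classification and Selection of Patterns]\label{t:1}
Let $d\geq1$, $c>0$, and $0<\bar\alpha<4/c^2$. Let $\Gamma$ be an admissible shape with $N$ tips, and let $K$ be a compact subset of $\R\times\bigcup_jA_j$ that contains the points $(\Gamma(Y_j),Y_j)$. Then there are $\gamma_*,\delta_*>0$ such that the following holds for all $0<\alpha\leq\bar\alpha$ and $0<\delta\leq\delta_*$. Say that $u$ \emph{has pattern} $\sigma\in\{\pm1\}^N$ if, for every $j$,
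\begin{equation}\label{e:pattern}
|u(\bx)-\sigma_jh(\bx)|\leq\rme^{-\gamma_*/\delta}\qquad\text{whenever }\ \delta\bx\in K\cap(\R\times A_j).
\end{equation}
\begin{enumerate}
\item[(A)] \emph{classification:} every stable solution of \eqref{e:main} has pattern $\sigma$ for exactly one $\sigma$;
\item[(B)] \emph{realization:} each of the $2^N$ patterns is the pattern of a stable solution;
\item[(C)] \emph{selection:} there are $2^N$ disjoint, nonempty, open sets $\caU_\sigma\subset L^\infty(\R^{1+d})$ such that, for initial data in $\caU_\sigma$, every limit point is a stationary solution with pattern $\sigma$. For every $u_0\in L^\infty$, their union $\caU$ contains $u_0+\xi$ for almost every $\xi\in\R$. In particular, $\caU$ is dense.
\end{enumerate}
\end{theorem}

In the plane, this says that stable domain walls can only trail from notches, and that any set of notches can carry them. When the tip is the only critical point, the classification is exact.

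\begin{theorem}[Convex Quenches Leave No Defects]\label{t:2}
Suppose in addition that $\Gamma$ has only one critical point, as is the case when $\Gamma$ is concave. Then, after decreasing $\delta_*$, the only stable solutions are $h$ and $-h$. Every solution with initial data in the open and dense set $\caU$ converges locally uniformly to one of them.
\end{theorem}

Since $\delta_*$ does not depend on $\alpha$, the theorems cover two regimes of \eqref{e:phys}. In the first, the speed $0<c_0<2$ and the slope $\eps>0$ are arbitrary and fixed, and $\delta_0$ is small. The second is the critical scaling $c_0=c\,\eps^{1/3}$, $\eps\to0$, with any $\delta_0\ll\eps^{1/3}$. It includes the slowly varying ramp $-\tanh(\eps x-\Gamma(\eps y))$. The condition $c_0<2$ cannot be removed, because $u=0$ satisfies \eqref{e:stable} when $c_0\geq2$. We assume no symmetry of solutions and no bound on their energy.

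A heuristic explains the result. A wall meets the onset surface at a right angle, so its foot travels along the normal as the surface advances. In the moving frame, the foot slides down the graph of $\Gamma$. Tips repel walls at a rate of order $\delta$, and the boundaries of the basins collect them. The proofs do not use such a reduction, since the structure of the walls of an arbitrary stable solution is not known in advance.

\paragraph{Outline of the proof.} We argue in five steps:
\begin{enumerate}
\item[(i)] construct $h$, and pass to the quotient $w=u/h$, whose phases are $\pm1$ (Section \ref{s:front});
\item[(ii)] show that the flat problem has no stable one-dimensional solutions other than these phases (Section \ref{s:1d});
\item[(iii)] show that a phase present near the onset surface spreads into the wake (Section \ref{s:wake}) and from a tip to its whole basin (Section \ref{s:basin});
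\item[(iv)] show that stable solutions are in a single phase near each tip, by testing \eqref{e:stable} with approximate rotations (Section \ref{s:tip});
\item[(v)] show that almost every solution has a stable limit point, and that the phase at a tip persists once it is established (Section \ref{s:dyn}).
\end{enumerate}
Section \ref{s:concl} discusses consequences and open problems.

Several of the tools are classical. Testing stability with derivatives of the solution goes back to Casten and Holland \cite{CH} and Matano \cite{Mat}, who excluded stable patterns in convex domains with no-flux conditions; see \cite{BS} for weighted manifolds. Their theorems do not apply here because the reaction term depends on position. The quotient $u/h$ is that of Lassoued and Mironescu \cite{LM}. Step (ii) adapts Modica's gradient bound \cite{Mod}. Step (iii) uses the sliding method \cite{BN} and a localized energy identity in the spirit of \cite{Ilm}. Step (v) is a version of Hirsch's principle of generic convergence \cite{Hir}. The role of the tips has a linear analogue in the work of Chen and Lou on large gradient drifts \cite{CL}.

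\section{The single-phase front and its asymptotics}\label{s:front}

Throughout, $\delta$ is small. Unless we say otherwise, the positive constants $C,\gamma,\lambda$ depend only on $d,\Gamma,c,\bar\alpha$, and they may change from line to line. We write $\jb{z}=(1+|z|^2)^{1/2}$. The derivatives $\Gamma_i,\Gamma_{ij},\dots$ are evaluated at $Y=\delta y$. Thus $\nabla s=(1,-\nabla\Gamma)$, and higher derivatives of $s$ are $\rmO(\delta)$. The vector fields
\[
D_i=\partial_{y_i}+\Gamma_i\,\partial_x,\qquad i=1,\dots,d,
\]
annihilate $s$ and commute with each other and with $\partial_x$.

Uniformly in $\alpha\leq\bar\alpha$, we have $|\mu|\leq|s|$, the derivatives of $\mu$ are bounded, and
\begin{equation}\label{e:mu}
\begin{gathered}
\mu\leq-\gamma\ \text{ for }s\geq1,\qquad \mu\geq \tfrac14c^2+\gamma\ \text{ for }s\leq-C,\\
\mu\geq\gamma\ \text{ and }\ |\mu'|+|\mu''|\leq C\mu/|s|\ \text{ for }s\leq-1.
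\end{gathered}
\end{equation}
By \emph{local estimates} we mean the Harnack inequality and the interior gradient and Schauder estimates \cite{GT}, applied after rescaling on balls of radius $\jb\mu^{-1/2}$. For fixed $\alpha>0$, all coefficients are bounded. The maximum principle therefore holds for bounded functions on unbounded sets, provided the zeroth-order coefficient is uniformly negative, possibly after division by a positive supersolution.

\begin{lemma}[The front]\label{l:h}
There is a bounded stationary solution $h>0$ of \eqref{e:main} such that:
\begin{enumerate}
\item[(a)] $h\geq\gamma_S>0$ on $\{s\leq S\}$ for each $S$, and $h\leq C\rme^{-\gamma s}$ on $\{s\geq0\}$;
\item[(b)] $h^2\leq C\jb\mu$, and $|\nabla^kh|\leq C\jb\mu^{k/2}h$ for $k\leq3$;
\item[(c)] $|h^2-\mu|+|\nabla h|\leq C|s|^{-1/2}$ on $\{s\leq-1\}$;
\item[(d)] for some $r_*>0$, we have $h\leq C\rme^{-(c+\gamma)s}$ whenever $s\geq0$ and $|\delta\bx-(\Gamma(Y_j),Y_j)|\leq r_*$.
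\end{enumerate}
\end{lemma}

\begin{proof}
The function $\bar h=(C_1+\jb\mu)^{1/2}$ is a supersolution for $C_1$ large. Let $h$ be the largest solution between $0$ and $\bar h$. Then (b) follows from local estimates.

Let $\varphi$ be the first Dirichlet eigenfunction of a large fixed ball, extended by zero. By \eqref{e:mu}, a fixed small multiple of $\rme^{-c(x-x_0)/2}\varphi(\bx-\bx_0)$ is a subsolution whenever its support lies in $\{s\leq-C\}$. Hence $h\geq\gamma$ far in the wake, and Harnack's inequality gives the first bound in (a). The second follows by comparison with $C\rme^{-\gamma s}$ on $\{s\geq1\}$.

For (c), it suffices to consider a point $\bx_0$ with $s=s_0\leq-2$. The difference $z=h-\sqrt\mu$ satisfies
\[
\Delta z+cz_x-h(h+\sqrt\mu)z=-(\Delta+c\partial_x)\sqrt\mu=\rmO(|s|^{-1/2}).
\]
On a ball of radius $R=\gamma|s_0|$ around $\bx_0$, $\mu$ is comparable to $\mu_0=\mu(s_0)$, and $h(h+\sqrt\mu)\geq\gamma\sqrt{\mu_0}$. Comparison with $C|s_0|^{-1/2}\mu_0^{-1/2}+C|s_0|^{1/2}\rme^{\lambda(\jb{\bx-\bx_0}-R)}$ gives $|z|\leq C|s|^{-1/2}\mu^{-1/2}$. This bounds $h^2-\mu$. Local estimates then give $|\nabla z|\leq C|s|^{-1/2}$.

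For (d), translate so that $Y_j=0$, and fix $r$ small. On $\{s\geq1,\ |Y|\leq r\}$, the quantity $|\nabla s|$ is close to $1$. Hence, for small $\gamma$, both $\rme^{-(c+\gamma)s}$ and $\rme^{\gamma(\jb y-r/\delta)}$ are supersolutions of $\Delta+c\partial_x+\mu$ there, and $h$ is at most $C$ times their sum. The first term dominates when $|Y|$ and $\delta s$ are small compared with $r$.
\end{proof}

In particular, $|\nabla h|\leq C$ everywhere. For a function $q$, put $\caL_q=\Delta+c\partial_x+\mu-q$.

\begin{lemma}[A barrier]\label{l:P}
There is $C_2\geq1$ such that $P=1+C_2h$ has the following property for every sufficiently large $S_0$. If $q\geq0$, and $q\geq\frac74h^2$ on $\{s\leq S_0\}$, then
\[
\caL_qP\leq-\gamma\jb\mu P .
\]
Moreover, every solution of \eqref{e:main} with bounded initial data $u_0$ satisfies
\begin{equation}\label{e:abs}
|u(t)|\leq h+\|(|u_0|-h)_+\|_\infty\,\rme^{-\lambda t}P.
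\end{equation}
\end{lemma}

\begin{proof}
We have $\caL_qP=\mu-q+C_2(h^2-q)h$. On $\{s\leq1\}$, $h^2$ is comparable to $\jb\mu$, so $\caL_qP\leq-\frac12C_2h^3$ if $C_2$ is large. On $\{1\leq s\leq S_0\}$, $\caL_qP\leq\mu$. On $\{s\geq S_0\}$, $\caL_qP\leq\mu+C_2h^3\leq\mu/2$ if $S_0$ is large. Since $P$ is bounded on $\{s\geq1\}$, this proves the first claim. Take $q=3h^2$, and note that $(h+z)^3\geq h^3+3h^2z$ for $z\geq0$. Then the right side of \eqref{e:abs} is a supersolution.
\end{proof}

\begin{lemma}[Tangential derivatives]\label{l:tan}
With $\varpi=(\delta+|\nabla\Gamma|^2)^{1/2}$, we have
\[
|D_ih|+\jb\mu^{-1/2}|\nabla D_ih|\leq C\delta\varpi P.
\]
\end{lemma}

\begin{proof}
Summing over repeated indices,
\[
\Delta=(1+|\nabla\Gamma|^2)\partial_x^2+D_jD_j-2\Gamma_jD_j\partial_x-\delta\Gamma_{jj}\partial_x.
\]
We apply $D_i$ to the equation for $h$ and find
\begin{equation}\label{e:Dh}
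\caL_{3h^2}D_ih=\delta\big(-2\Gamma_j\Gamma_{ij}h_{xx}+2\Gamma_{ij}\partial_xD_jh+\delta\Gamma_{ijj}h_x\big).
\end{equation}
The right side is $\rmO(\delta\jb\mu P)$. Lemma \ref{l:P} and local estimates give the claim with $\varpi$ replaced by $1$. Inserting this bound in \eqref{e:Dh} shows that the right side is in fact $\rmO(\delta\varpi\jb\mu P)$. Now $|\nabla\varpi|+|\nabla^2\varpi|\leq C\sqrt\delta\,\varpi$ and $|\nabla P|\leq CP$. Hence $\caL_{3h^2}(\varpi P)\leq-\gamma\jb\mu\varpi P$, and we repeat the argument with the barrier $\varpi P$.
\end{proof}

We now set
\[
w=u/h,\qquad\Phi=\log h,\qquad\rho=h^2\rme^{cx},\qquad f(w)=w-w^3,\qquad W(w)=\tfrac14(1-w^2)^2.
\]
Equation \eqref{e:main} becomes
\begin{equation}\label{e:w}
w_t=\Delta_\rho w+h^2f(w),\qquad \Delta_\rho=\Delta+c\partial_x+2\nabla\Phi\cdot\nabla=\rho^{-1}\operatorname{div}(\rho\nabla\,\cdot\,).
\end{equation}
By \eqref{e:abs}, bounded stationary solutions $u$ have $|w|\leq1$. Replacing $\psi$ by $h\psi$ turns \eqref{e:stable} into
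\begin{equation}\label{e:stablew}
\int\rho\,\big(|\nabla\psi|^2-h^2f'(w)\psi^2\big)\geq0 .
\end{equation}
In particular, $\pm h$ are stable. Until Section \ref{s:dyn}, $w$ denotes a stationary solution with $|w|\leq1$.

\paragraph{Flat limits.} Consider sequences $\delta_k\to0$, $\alpha_k\in(0,\bar\alpha]$, $y_k\in\R^d$, and solutions $w_k$. Move the origin to the point of the onset surface over $y_k$. Along a subsequence, $\alpha_k\to\alpha\in[0,\bar\alpha]$, $\nabla\Gamma(\delta_ky_k)\to p$, and $s\to x-p\cdot y$. The fronts and the solutions converge in $C^2_{\rm loc}$ to limits $H$ and $w$. By Lemma \ref{l:tan}, $H$ depends only on $s$. With $n^2=1+|p|^2$, it solves
\begin{equation}\label{e:H}
n^2H''+cH'+(\mu-H^2)H=0 .
\end{equation}
For $\alpha=0$, this is, up to scaling, the Painlev\'e-II equation with drift of \cite{GKS}. The limit $H$ inherits (a)--(c) of Lemma \ref{l:h}, and comparison on $\{s\geq1\}$ gives
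\begin{equation}\label{e:Hdecay}
H(s)\leq C\rme^{-(c/n^2+\gamma)s}\qquad\text{for }s\geq0 .
\end{equation}
The limit $w$ solves the stationary equation \eqref{e:w} with $h$ replaced by $H$. It satisfies \eqref{e:stablew} if the $w_k$ are stable.

\section{Stable solutions of the one-dimensional problem}\label{s:1d}

This section carries out step (ii). We fix a flat limit with $p=0$, so that $\rho=H^2\rme^{cs}$. This weight decays exponentially in both directions. The functions that we integrate against it grow at most polynomially, so no boundary terms arise.

\begin{lemma}\label{l:theta}
The function $\theta=-H'/H$ is nonnegative, and $\{\theta\geq c/3\}$ is a half-line $[s_*,\infty)$.
\end{lemma}

\begin{proof}
From \eqref{e:H},
\[
\theta'=\theta^2-c\theta+\mu-H^2,\qquad(\rho\theta')'=\rho\,(2H^2\theta+\mu').
\]
Since $\mu'<0$, testing the second equation with $\min(\theta,0)$ gives $\theta\geq0$. If $\theta\leq c$ at some $s\geq0$, the first equation and \eqref{e:mu} force $\theta$ to become negative later. Hence $\theta>c$ on $[0,\infty)$. Also, $\theta\to0$ as $s\to-\infty$, by Lemma \ref{l:h}(c).

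Suppose that $\theta'(s_0)<0$ at some $s_0<0$. Let $(s_1,s_2)$ be the maximal interval around $s_0$ on which $\theta'<0$. Then $s_1>-\infty$, $\theta'(s_1)=0$, and $2H^2\theta+\mu'\leq0$ at $s_1$. Since $\mu''\leq0$ for $s\leq0$, the function $2H^2\theta+\mu'$ decreases on $(s_1,\min(s_2,0))$. Thus $\rho\theta'$ decreases there, which implies $s_2\geq0$ and $\theta(s_0)\geq\theta(0)>c$. We conclude that $\theta'\geq0$ wherever $\theta\leq c$, and the lemma follows.
\end{proof}

\begin{proposition}[One-dimensional rigidity]\label{p:1d}
If a flat limit $w$ with $p=0$ is stable and independent of $y$, then $w\equiv1$ or $w\equiv-1$.
\end{proposition}

\begin{proof}
Testing \eqref{e:stablew} with $\psi(s)\chi(y/R)$ and letting $R\to\infty$ gives the corresponding inequality on the line. The equation is $(\rho w')'+\rho H^2f(w)=0$, and hence
\[
\Pi=\frac{(w')^2}{2H^2}-W(w)\qquad\text{satisfies}\qquad\Pi'=(3\theta-c)\frac{(w')^2}{H^2}.
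\]
By Lemma \ref{l:theta}, $\Pi$ is nonincreasing for $s\leq s_*$ and nondecreasing for $s\geq s_*$. Its limit at $-\infty$ is nonpositive, because $w$ is bounded and $H\geq\gamma$ there. For $s\geq0$, the monotonicity of $H$ and \eqref{e:Hdecay} give
\[
|\rho w'|\leq\int_s^\infty H^4\rme^{c\varsigma}\,\rmd\varsigma\leq CH(s)^3 .
\]
Thus $w'/H\to0$, and the limit of $\Pi$ at $+\infty$ is nonpositive as well. Therefore $\Pi\leq0$ everywhere.

Suppose that $w\not\equiv\pm1$. Then $\psi=1-w^2$ is positive, and
\[
\rho^{-1}(\rho\psi')'+H^2f'(w)\psi=-2(w')^2+H^2(1-w^2)^2=-4H^2\Pi .
\]
Stability gives $\int\rho H^2\psi\,\Pi\geq0$, so $\Pi\equiv0$. Then $w'$ never vanishes, and $\Pi'=0$ forces $\theta\equiv c/3$. This contradicts Lemma \ref{l:theta}.
\end{proof}

\section{Spreading of a phase into the wake}\label{s:wake}

We begin step (iii) by showing that the phase near the onset surface determines the phase behind it, on cones that may be arbitrarily thin.

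\begin{lemma}[Cones in the wake]\label{l:cone}
For each $\Lambda\geq1$, there are $S_\Lambda,C_\Lambda,\eta_\Lambda>0$ such that the following holds for $\delta$ small, depending on $\Lambda$. If $w\geq1-\eta_\Lambda$ on $\{s=-S_\Lambda,\ |y-y_0|\leq R\}$, then
\[
w\geq\tfrac12\qquad\text{on}\qquad\big\{s\leq-S_\Lambda,\ \ |s|\leq\Lambda(R-|y-y_0|)-C_\Lambda\big\}.
\]
\end{lemma}

\begin{proof}
Here $C$ and $\gamma$ may depend on $\Lambda$, but not on the small number $\beta$, which we fix below. For $\xi\in\R$, let
\[
\ell=s+\xi-\Lambda\,(R_0^2+|y-y_0|^2)^{1/2}.
\]
Then $\ell_x=1$ and $1\leq|\nabla\ell|\leq C$. For $R_0$ large and $\delta$ small, $|\nabla^2\ell|+|\nabla^3\ell|\leq\beta^2$. We have $\Delta_\rho h=(h^2-\mu+2|\nabla\Phi|^2)h$. By Lemma \ref{l:h}, we can therefore choose $S_\Lambda$ so that $|\nabla\Phi|\leq\beta^2$ and $|\Delta_\rho h|\leq\beta^2h$ on $\{s\leq-S_\Lambda\}$. On this set, $k=h/|\nabla\ell|$ satisfies $|\nabla k|+|\Delta_\rho k|\leq C\beta^2k$.

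Where $\ell>-1/\beta$, define
\[
\tau=\frac1{1+\beta\ell},\qquad g=\frac{1-\tau}{\beta},\qquad Z=kg,\qquad\uw=\tanh(Z/\sqrt2).
\]
Extend $\uw$ continuously by $-1$ elsewhere. As a function of $\ell$, $g$ satisfies $g'=\tau^2$ and $g''=-2\beta\tau^3$. A direct computation gives
\begin{equation}\label{e:sub}
\Delta_\rho\uw+h^2f(\uw)=\frac{1-\uw^2}{\sqrt2}\Big[\Delta_\rho Z+\sqrt2\,\uw\,\big(h^2-|\nabla Z|^2\big)\Big].
\end{equation}
On $\{s\leq-S_\Lambda\}$, the bounds above yield
\[
\Delta_\rho Z\geq k\big(c\tau^2-C\beta(1+\tau^3)\big),\qquad|\nabla Z|=h\big(\tau^2+\rmO(\beta|1-\tau|)\big).
\]
Thus $h-|\nabla Z|=h(1-\tau)(1+\tau+\rmO(\beta))$ has the sign of $\uw$, and
\[
\uw\,\big(h^2-|\nabla Z|^2\big)\geq\tfrac14h^2\,|\uw|\,|1-\tau|\,(1+\tau^3).
\]
If $|1-\tau|\leq\frac12$, then $\Delta_\rho Z>0$ for small $\beta$. If $|1-\tau|\geq\frac12$, then $|Z|\geq\gamma/\beta$, so $|\uw|\geq\frac12$ for small $\beta$. In that case, the second term in the bracket in \eqref{e:sub} is at least $\gamma h^2(1+\tau^3)$, and the first is at least $-C\beta h(1+\tau^3)$. Since $h\geq\gamma$, we can fix $\beta$ so that the bracket is positive in both cases.

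On $\{s=-S_\Lambda\}$, we have $Z\leq h/\beta$, so $\uw<1-\eta_\Lambda$ for some $\eta_\Lambda\in(0,1)$. The set $\{s\leq-S_\Lambda,\ \ell\geq-1/\beta\}$ is compact. It is empty for very negative $\xi$, and it lies in $\{|y-y_0|\leq R\}$ for $\xi\leq\xi_1=\Lambda R-1/\beta$. Also, $w>-1$ by the strong maximum principle.

Now increase $\xi$ up to $\xi_1$. A first contact between $\uw$ and $w$ cannot occur on $\{s=-S_\Lambda\}$, by hypothesis. It cannot occur in the interior, where $\uw$ is a strict subsolution. Hence $w>\uw$ for $\xi=\xi_1$. Finally, $\uw\geq\frac12$ where $\ell\geq1/\beta$. This gives the claim with $C_\Lambda=\Lambda R_0+2/\beta$.
\end{proof}

Fix $S_0\geq S_1$ for which Lemma \ref{l:P} holds, and put $\eta_0=\min(\eta_1,\frac12)$. Here $S_1$ and $\eta_1$ are the constants of Lemma \ref{l:cone} for $\Lambda=1$.

\begin{definition}
A solution $w$ is \emph{pure} at $y\in\R^d$, with sign $\sigma=\pm1$, if $\sigma w>1-\eta_0$ at all points over $y$ with $|s|\leq S_0$. The \emph{defect set} $\caZ\subset\R^d$ consists of the points at which $w$ is not pure.
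\end{definition}

The set $\caZ$ is closed, and the sign is locally constant on its complement. We put
\[
E=|\nabla w|^2+|\nabla^2w|^2+h^2W(w),\qquad F=h^{-1}+\rme^{-s}.
\]

\begin{lemma}[Decay away from defects]\label{l:decay}
\hfill
\begin{enumerate}
\item[(a)] If $w\geq\frac12$ on $B_R(\bx_0)\cap\{s\leq S_0\}$, then $0\leq h-u\leq C\rme^{-\lambda R}P$ at $\bx_0$.
\item[(b)] If $w$ is pure at $y$ with sign $\sigma$, then $1-\sigma w\leq CF\rme^{-\lambda\dist(y,\caZ)}$ at all points over $y$. If $\caZ=\emptyset$, then $w\equiv\pm1$.
\item[(c)] For all $\eta\in[0,1]$, we have $E\leq C\jb s^2\big(F\rme^{-\lambda\dist(y,\caZ)}\big)^\eta$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $z=h-u$ satisfies $0\leq z\leq2P$ and $\caL_qz=0$, with $q=h^2(1+w+w^2)$. On the ball, $q$ satisfies the hypothesis of Lemma \ref{l:P}. Since $|\nabla P|\leq CP$, the function $2P\rme^{\lambda(\jb{\bx-\bx_0}-R)}$ is a strict supersolution for small $\lambda$. It lies above $z$ on the boundary of the ball, and hence inside.

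(b) Let $\sigma=1$ and $R<\dist(y_0,\caZ)$. Since $F\geq\gamma$, we may assume that $R$ is large. Lemma \ref{l:cone} with $\Lambda=1$ gives $w\geq\frac12$ on $\{-R/3\leq s\leq S_0,\ |y-y_0|\leq R/3\}$. At points over $y_0$ with $s\geq-R/6$, we apply (a) with radius $\gamma R$ and use $P/h\leq CF$. At the remaining points, $F\geq\rme^{R/6}$. If $\caZ=\emptyset$, we let $R\to\infty$.

(c) For either sign, $\omega=1\mp w$ is a nonnegative solution of a linear equation $\Delta_\rho\omega=\rmO(h^2)\omega$. Local estimates give $E\leq C\jb\mu^2\omega^2$. Now use $\omega\leq2$ and (b).
\end{proof}

\section{Spreading of a phase along the onset surface}\label{s:basin}

The next lemma is a rigorous form of the statement that defects are transported downhill.

\begin{lemma}[Transport]\label{l:transport}
Let $\delta_k\to0$, let $w_k$ be solutions with defect sets $\caZ_k$, and let $\hat Y_k\in\delta_k\caZ_k$. Let $V$ be a function whose first and second derivatives are uniformly bounded on the balls $B_r(\hat Y_k)$, for some $r>0$. Suppose that $V\leq V(\hat Y_k)$ on $\delta_k\caZ_k\cap B_r(\hat Y_k)$. Then
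\[
\limsup_{k\to\infty}\ \nabla V(\hat Y_k)\cdot\nabla\Gamma(\hat Y_k)\leq0 .
\]
\end{lemma}

\begin{proof}
Suppose not, and take a flat limit at $y_k=\hat Y_k/\delta_k$. Along a subsequence, the direction of $\nabla V(\hat Y_k)$ converges to a unit vector $\nu$ with $\nu\cdot p>0$. By Taylor's formula, all limit points of the sets $\caZ_k-y_k$ lie in $\{\nu\cdot y\leq0\}$. Lemma \ref{l:decay}(c) then gives, for the limit $w$,
\[
E\leq C\jb s^2F^\eta\,\rme^{-\lambda\eta(\nu\cdot y)_+}.
\]
Put $\rho_0=H^2\rme^{cs/n^2}$. By \eqref{e:Hdecay}, we can fix $\eta>0$ so small that $\rho_0\jb s^2F^\eta$ is integrable in $s$.

The constant vector $v=c\,(1,0)-c\,n^{-2}\nabla s$ satisfies $v\cdot\nabla s=0$, and its $y$-component is $cp/n^2$. With $w_v=v\cdot\nabla w$, the limit equation reads
\[
\rho_0^{-1}\operatorname{div}(\rho_0\nabla w)+w_v+H^2f(w)=0 .
\]
Let $\zeta(y)=\exp(a\,\nu\cdot y-a^2\jb y)$ with $0<a<\lambda\eta$. Then $\rho_0\zeta E$ is integrable on $\R^{1+d}$. We multiply the equation by $\rho_0\zeta w_v$ and integrate by parts. With $e=\frac12|\nabla w|^2+H^2W(w)$, we find
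\[
\int\rho_0\,e\;v\cdot\nabla\zeta=\int\rho_0\big(w_v\,\nabla\zeta\cdot\nabla w-\zeta w_v^2\big)\leq\int\rho_0\,\frac{|\nabla\zeta|^2}{2\zeta}\,e .
\]
Consequently,
\[
\big(a\,c\,n^{-2}\,\nu\cdot p-Ca^2\big)\int\rho_0\zeta e\leq0 .
\]
For small $a$, this implies $e\equiv0$, that is, $w\equiv\pm1$. But then $w_k$ is pure at $y_k$ for large $k$, a contradiction.
\end{proof}

\begin{proposition}[Tips control their basins]\label{p:basin}
Let $r>0$, and let $K$ be as in Theorem \ref{t:1}. There is $\gamma_*>0$ such that the following holds for $\delta$ small, depending on $r$ and $K$. If $w$ is pure with sign $\sigma_j$ on $\{|Y-Y_j|<r\}$ for each $j$, then $u=hw$ satisfies \eqref{e:pattern}. If $\Gamma$ has only one critical point, then $u=\sigma_1h$.
\end{proposition}

\begin{proof}
Let $U$ be a closed ball around $Y_j$ of radius less than $r$, so small that $\nabla\Gamma\cdot(Y-Y_j)<0$ on $U\setminus\{Y_j\}$. For $Y\in A_j\setminus\{Y_j\}$, let $\vartheta(Y)$ be the time at which the orbit of $\dot Y=\nabla\Gamma$ through $Y$ crosses $\partial U$. This function is smooth, and $\nabla\vartheta\cdot\nabla\Gamma=-1$. The sets $U_T=U\cup\{0\leq\vartheta\leq T\}$ are images of $U$ under the backward flow. They are compact and connected, and their interiors exhaust $A_j$.

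Fix $T$. We claim that $\delta\caZ\cap U_T=\emptyset$ for small $\delta$. Otherwise, along a sequence $\delta_k\to0$, we choose $\hat Y_k$ to minimize $\vartheta$ on $\delta_k\caZ_k\cap U_T$. These points lie outside $U$, and Lemma \ref{l:transport} with $V=-\vartheta$ gives a contradiction. Thus $w$ is pure over $U_T$ with sign $\sigma_j$, which we may take to be $+1$.

Choose $T$, $L$, and $r'>0$ such that $B_{2r'}(Y)\subset U_T$ and $|X-\Gamma(Y)|\leq L$ for all $(X,Y)\in K\cap(\R\times A_j)$. Fix such a point, and put $y_0=Y/\delta$ and $\Lambda=\max(1,2(L+2)/r')$. By Lemma \ref{l:decay}(b), $w\geq\max(1-\eta_\Lambda,\frac12)$ on $\{-S_\Lambda\leq s\leq S_0,\ |y-y_0|\leq r'/\delta\}$ when $\delta$ is small. Lemma \ref{l:cone} then gives
\[
w\geq\tfrac12\qquad\text{on}\qquad\{-(L+1)/\delta\leq s\leq S_0,\ \ |y-y_0|\leq r'/(2\delta)\}.
\]
We apply Lemma \ref{l:decay}(a) at $(X,Y)/\delta$ with a radius proportional to $1/\delta$. Since $P\leq C\jb s^{1/2}$, this proves \eqref{e:pattern}.

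Finally, let $Y_1$ be the only critical point. Then $|\nabla\Gamma|$ is bounded away from zero outside $B_r(Y_1)$. If $\caZ$ is nonempty, $\Gamma$ attains a maximum on the closed set $\delta\caZ$, at a point outside this ball. By Lemma \ref{l:transport} with $V=\Gamma$, this is impossible for small $\delta$. Hence $\caZ=\emptyset$, and $w\equiv\sigma_1$ by Lemma \ref{l:decay}(b).
\end{proof}

\section{Instability of defects at a tip}\label{s:tip}

We turn to step (iv). After a translation and a rotation in $y$, we may assume that the tip is $Y=0$, with $\Gamma(0)=0$ and $\nabla^2\Gamma(0)=-\operatorname{diag}(\kappa_1,\dots,\kappa_d)$, $\kappa_i>0$. We write
\[
G(y)=c\,\Gamma(\delta y)/\delta,\qquad\text{so that}\qquad\rho=h^2\rme^{cs}\rme^{G}.
\]
For $|Y|$ small, $-C\delta|y|^2\leq G\leq-\gamma\delta|y|^2$. We also write $Dw=(D_1w,\dots,D_dw)$.

\begin{lemma}[Defects have tangential variation]\label{l:lower}
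There is $R_1>1$ with the following property. If $\delta\leq1/R_1$, $w$ is stable, $y_0\in\caZ$, and $|\delta y_0|\leq1/R_1$, then
\[
\int_{\{|s|\leq R_1,\ |y-y_0|\leq R_1\}}|Dw|^2\geq1/R_1 .
\]
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $R_1\to\infty$. Its flat limit has $p=0$, is stable, and is independent of $y$. By Proposition \ref{p:1d}, it equals $\pm1$. This contradicts $y_0\in\caZ$.
\end{proof}

\begin{proposition}[Tips are free of defects]\label{p:tip}
There is $r_0>0$ such that, for small $\delta$, every stable solution is pure on $\{|Y-Y_j|<r_0\}$ for each $j$.
\end{proposition}

\begin{proof}
Let $r$ be small and $\delta\leq r^3$. The constants $C,\gamma,\lambda$ below do not depend on $r$. We work in the ball $|\bx|\leq2r/\delta$, where $|Y|+\delta|s|\leq Cr$, and we use the vector fields
\[
T_i=(1+\delta\kappa_is)\,D_i .
\]
They are tangent to the level sets of $\mu$, and they approximate rotations about the centers of curvature of the tip. Indeed, let $e_x,e_1,\dots,e_d$ be the coordinate vectors. Then
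\[
\nabla T_i=\delta\kappa_i\,(e_x\otimes e_i-e_i\otimes e_x)+\rmO(\delta r),\qquad\nabla^2T_i=\rmO(\delta^2),\qquad\partial_xT_i=\delta\kappa_iD_i .
\]
In particular, the symmetric part $\mathsf S_i$ of $\nabla T_i$ is $\rmO(\delta r)$. Since $\varpi\leq Cr$, Lemma \ref{l:tan} gives
\[
|T_i\Phi|+\jb s^{-1/2}|\nabla(T_i\Phi)|\leq C\delta r\,P/h .
\]

We apply $T_i$ to the stationary equation \eqref{e:w} and use the identity
\[
(\nabla\Phi\cdot\nabla)T_i-(T_i\cdot\nabla)\nabla\Phi=2\mathsf S_i\nabla\Phi-\nabla(T_i\Phi).
\]
With $\caL=\Delta_\rho+h^2f'(w)$, the result is
\begin{equation}\label{e:comm}
\begin{split}
\caL(T_iw)={}&c\,\delta\kappa_i\,D_iw+2\,\mathsf S_i:\nabla^2w-2(T_i\Phi)\,h^2f(w)\\
&+\big(\Delta T_i+4\mathsf S_i\nabla\Phi-2\nabla(T_i\Phi)\big)\cdot\nabla w .
\end{split}
\end{equation}
The first term, which comes from the drift, is the source of the instability. Since $h+|\nabla\Phi|\leq C\jb s^{1/2}$ and $f^2\leq4W$, we obtain
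\[
T_iw\;\caL(T_iw)\geq\tfrac12c\,\delta\kappa_i\,(D_iw)^2-C\delta r\,\jb s\,\frac Ph\,E .
\]

Let $\zeta$ be a cutoff that equals $1$ on $B_{r/\delta}$, is supported in $B_{2r/\delta}$, and satisfies $|\nabla\zeta|^2\leq C\delta^2/r^2\leq C\delta r$. For $\psi=\zeta T_iw$, the inequality \eqref{e:stablew} reads
\[
\int\rho\,\zeta^2\,T_iw\;\caL(T_iw)\leq\int\rho\,|\nabla\zeta|^2(T_iw)^2 .
\]
We sum over $i$ and divide by $\delta$ to find
\[
\int_{B_{r/\delta}}\rho\,|Dw|^2\leq Cr\int_{B_{2r/\delta}}\rme^{G}\,\rme^{cs}\,hP\,\jb s\,E .
\]
By Lemma \ref{l:h}(b) and (d), there is a fixed $\eta>0$ such that $\rme^{cs}hP\jb s^3F^\eta\leq C\rme^{-\gamma|s|}$ on $B_{2r/\delta}$. We insert Lemma \ref{l:decay}(c) and integrate in $s$. After decreasing $\lambda$, this gives
\begin{equation}\label{e:key}
\int_{B_{r/\delta}}\rho\,|Dw|^2\leq Cr\int_{|y|\leq2r/\delta}\rme^{G(y)}\,\rme^{-\lambda\dist(y,\caZ)}\,\rmd y .
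\end{equation}

Both sides of \eqref{e:key} count defects. Let $\{y_m\}$ be a maximal $1$-separated subset of $\caZ\cap\{|y|\leq r/(2\delta)\}$, and put
\[
\Sigma=\sum_m\rme^{G(y_m)}.
\]
The boxes of Lemma \ref{l:lower} around the points $y_m$ lie in $B_{r/\delta}$ and have bounded overlap. On each of them, $\rho\geq\gamma\rme^{G(y_m)}$. Hence the left side of \eqref{e:key} is at least $\gamma\Sigma$.

On the right side, the region $|y|\geq r/(4\delta)$ contributes at most $C\delta^{-d}\rme^{-\gamma r^2/\delta}$. For $|y|\leq r/(4\delta)$, we have
\[
\rme^{-\lambda\dist(y,\caZ)}\leq\rme^{-\lambda r/(4\delta)}+C\sum_m\rme^{-\lambda|y-y_m|}.
\]
Moreover, $|\nabla G|\leq Cr\leq\lambda/2$, so that $G(y)\leq G(y_m)+\frac\lambda2|y-y_m|$. Altogether,
\[
\gamma\Sigma\leq Cr\,\Sigma+C\delta^{-d}\rme^{-\gamma r^2/\delta}.
\]
We now fix $r$ so small that the first term on the right can be absorbed. Then $\Sigma\leq\rme^{-\gamma'/\delta}$ for some $\gamma'>0$ and all small $\delta$. On the other hand, a defect with $|Y|<r_0\leq r/2$ would give $\Sigma\geq\rme^{-C(r_0+\delta)^2/\delta}$. For small $r_0$, there is no such defect.
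\end{proof}

\section{Existence and generic convergence}\label{s:dyn}

It remains to carry out step (v). For $u_0\in L^\infty$, let $\omega(u_0)$ be the set of limit points of the solution. By \eqref{e:abs} and parabolic estimates, it is nonempty and compact in the locally uniform topology. In the next two lemmas, constants may depend on $\alpha$, $\delta$, and $u_0$.

\begin{lemma}\label{l:omega}
For every $u_0\in L^\infty$, we have $u_t\to0$ locally uniformly. Hence $\omega(u_0)$ consists of stationary solutions.
\end{lemma}

\begin{proof}
We first claim that $\rho\leq C\rme^{-\gamma|\bx|}$. Comparison with $C\rme^{-cx}$ on a half-space contained in $\{s\geq1\}$ shows that $h\rme^{cx}$ is bounded. Choose $b>0$ with $\Gamma\leq C-2b|Y|$. Where $x\leq-b|y|$, the factor $\rme^{cx}$ gives the claim. Elsewhere, $s\geq\gamma|\bx|-C$, and $\rho\leq Ch$ decays by Lemma \ref{l:h}(a).

Let $\chi\geq0$ be a cutoff with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. With $\lambda$ as in \eqref{e:abs} and $a=\lambda/c$, put
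\[
J(t)=\int\chi(|\bx|-at)\,\rme^{cx}\big(\tfrac12|\nabla u|^2-\tfrac12\mu u^2+\tfrac14u^4\big).
\]
This is bounded below, since $\rme^{cx}$ is integrable over $\{s\leq0\}$. For $t\geq1$, \eqref{e:abs} and parabolic estimates give $|u|+|\nabla u|+|u_t|\leq C(h+\rme^{-\lambda t})$. When we differentiate $J$, the error terms are supported in $at\leq|\bx|\leq at+1$. Therefore
\[
J'(t)\leq-\int\chi(|\bx|-at)\,\rme^{cx}u_t^2+Ct^d\big(\rme^{-\gamma at}+\rme^{-\lambda t}\big).
\]
Thus $u_t$ is square integrable on $B_R\times[1,\infty)$ for every $R$. Since $u_t$ is uniformly continuous there, it tends to zero.
\end{proof}

\begin{lemma}[Stable limit points]\label{l:ae}
For every $u_0\in L^\infty$ and almost every $\xi\in\R$, the set $\omega(u_0+\xi)$ contains a stable solution.
\end{lemma}

\begin{proof}
Let $u$ be the solution with data $u_0+\xi$. Then $z=\partial_\xi u$ is a positive solution of $z_t=\caL_{3u^2}z$. For each bounded interval $I$, the integral $\int_Iz(t,0)\,\rmd\xi$ is a difference of two values of solutions, so it is bounded in $t$. By Fatou's lemma, the set of $\xi$ for which $z(t,0)\to\infty$ is a null set. We show that $\xi$ lies in this set if $\omega=\omega(u_0+\xi)$ contains no stable solution.

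In that case, by compactness of $\omega$, there are $R>2$ and $\Theta>0$ such that $\caL_{3v^2}$ has principal Dirichlet eigenvalue at least $2\Theta$ on $B_R$ for every $v\in\omega$. Normalize the eigenfunctions $\varphi_v$ to have maximum $1$. They are uniformly positive on $B_1$, again by compactness.

Let $m(t)=\min_{\overline{B_1}}z(t)$. Since the coefficients are bounded, $z(t+1)\geq\gamma m(t)$ on $B_R$. Fix $T>1$. By Lemma \ref{l:omega}, for each large $t$ there is $v\in\omega$ with $3|u^2-v^2|\leq\Theta$ on $B_R\times[t,t+T]$. Comparison with a multiple of $\rme^{\Theta t}\varphi_v$ gives
\[
m(t+T)\geq\gamma\,\rme^{\Theta(T-1)}m(t),
\]
with $\gamma$ independent of $T$. We choose $T$ so that the factor exceeds $2$. Then $m(t)\to\infty$.
\end{proof}

\begin{lemma}[Trapping at a tip]\label{l:trap}
There are $r,r_1>0$ such that the following holds for small $\delta$. The balls $\Omega_j$ of radius $r/\delta$ around the points $(\Gamma(Y_j),Y_j)/\delta$ are disjoint. Let $v$ be a bounded stationary solution such that $v/h$ is pure with sign $+1$ on $\{|Y-Y_j|<r_0\}$. Suppose that the solution with data $u_0$ satisfies, on $\Omega_j$,
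\begin{equation}\label{e:trap}
u(t_0)\geq v-\rme^{-1/\delta}h,\qquad u(t)\geq-2h\quad\text{for all }t\geq t_0 .
\end{equation}
Then, for every $\bar u\in\omega(u_0)$, the quotient $\bar u/h$ is pure with sign $+1$ on $\{|Y-Y_j|<r_1\}$. The analogous statement holds for the sign $-1$.
\end{lemma}

\begin{proof}
Use the coordinates of Section \ref{s:tip}, and fix a small $r\leq\min(r_*,r_0/2)$. By Lemma \ref{l:h}, on $\Omega_j$,
\begin{equation}\label{e:gauss}
\rho\leq C\rme^{-\gamma|s|-\gamma\delta|y|^2}\leq C\rme^{-\gamma\delta|\bx|^2}.
\end{equation}
Let $\chi\in C_c^\infty(\Omega_j)$ be a cutoff that equals $1$ on $B_{r/(2\delta)}$. Let $\uw$ solve \eqref{e:w} in $\Omega_j$, with boundary value $-2$ and with
\[
\uw(t_0)=\chi\,\big(v/h-\rme^{-1/\delta}\big)-2(1-\chi).
\]
By comparison, $-2\leq\uw\leq1$ and $\uw\leq u/h$ for all $t\geq t_0$.

The energy $\int_{\Omega_j}\rho\,\big(\frac12|\nabla\uw|^2+h^2W(\uw)\big)$ is nonincreasing in time. Initially, it is at most $\rme^{-\gamma_1/\delta}$ for some $\gamma_1>0$. On $B_{r/(2\delta)}$, this follows from Lemma \ref{l:decay}(c) with small $\eta$, because the defect set of $v/h$ is at distance at least $r_0/(2\delta)$. On the rest of $\Omega_j$, it follows from \eqref{e:gauss}, because the energy density is bounded by a power of $1/\delta$.

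For small $r_1$, we have $\rho h^2\geq\gamma\rme^{-\gamma_1/(2\delta)}$ on $\{|s|\leq S_0+1,\ |Y|\leq2r_1\}$. Hence the integral of $W(\uw)$ over this set is at most $C\rme^{-\gamma_1/(2\delta)}$ at all times. On the same set, $|\nabla\uw|\leq C$ for all $t\geq t_0$, by interior parabolic estimates and the $C^2$ bound on the initial data. It follows that $W(\uw)\to0$ as $\delta\to0$, uniformly in time and on $\{|s|\leq S_0,\ |Y|\leq r_1\}$. There, $\uw$ starts near $+1$ and is continuous in time. So $u/h\geq\uw\geq1-\eta_0/2$ on this set for all $t\geq t_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
We may assume $r_1\leq r_0$, and we apply Proposition \ref{p:basin} with radius $r_1$. Together with Proposition \ref{p:tip}, it gives (A). The pattern is unique because $h\geq\gamma$ at the tips. The same two propositions show that $\pm h$ are the only stable solutions when $\Gamma$ has one critical point.

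Let $\caU_\sigma$ be the interior of the set of those $u_0$ such that, for all $\bar u\in\omega(u_0)$ and all $j$, the quotient $\bar u/h$ is pure with sign $\sigma_j$ on $\{|Y-Y_j|<r_1\}$. These sets are open and disjoint. By Lemma \ref{l:omega} and Proposition \ref{p:basin}, all limit points of data in $\caU_\sigma$ are stationary solutions with pattern $\sigma$. In the setting of Theorem \ref{t:2}, they equal $\sigma_1h$.

Suppose that $\omega(u_0)$ contains a stable solution $v$. By Proposition \ref{p:tip}, $v/h$ is pure near each tip, with signs $\sigma_j$. Choose $t_0$ such that, on all the balls $\Omega_j$,
\[
|u(t_0)-v|\leq\tfrac12\rme^{-1/\delta}h,\qquad(\|u_0\|_\infty+1)\,\rme^{-\lambda t_0}P\leq h .
\]
By \eqref{e:abs} and continuous dependence, \eqref{e:trap} then holds, with the appropriate signs, for all data close to $u_0$. Hence $u_0\in\caU_\sigma$. By Lemma \ref{l:ae}, $\caU$ contains almost every point of each line $\{u_0+\xi:\xi\in\R\}$.

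Finally, given $\sigma$, choose $u_0$ with $|u_0|\leq h$ and $u_0=\sigma_jh$ on $\Omega_j$. For all data close to $u_0$, Lemma \ref{l:trap} applies at each tip with $v=\sigma_jh$ and $t_0=0$, by \eqref{e:abs}. Thus $u_0\in\caU_\sigma$, which completes the proofs of (C) and of Theorem \ref{t:2}. By Lemma \ref{l:ae}, some $u_0+\xi\in\caU_\sigma$ has a stable limit point. This limit point has pattern $\sigma$, which proves (B).
\end{proof}

\section{Conclusions}\label{s:concl}

\subsection{Summary of the main results}

Behind a weakly curved quench, the stable large-scale patterns are indexed by one sign for each tip of the onset surface, and generic solutions approach one of them. The domains are unions of the sets $\R\times A_j$. They depend only on the gradient flow of $\Gamma$, and not on the speed or the slope of the ramp. A convex quench removes all defects.

Theorem \ref{t:1} also shows that patterns can be prescribed. Let $M\subset\R^d$ be a smooth compact hypersurface that bounds a region. Near $M$, let $\Gamma$ be the squared distance to $M$ plus a Morse function on $M$, taken constant along normals, and extend it to an admissible shape. Then $M$ is invariant under the gradient flow and contains no tip, so each basin lies on one side of $M$. We assign signs according to the side. The corresponding stable solution has one phase inside the cylinder $\R\times M$ and the other outside, in the sense of \eqref{e:pattern}.

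\subsection{Discussion and future directions}

The number $2^N$ counts patterns in the sense of \eqref{e:pattern}. Outside the setting of Theorem \ref{t:2}, we have not described solutions over the boundaries of the basins, and we do not claim that a pattern determines a unique stable solution. We expect uniqueness for $d=1$. For $d\geq2$, it may fail where four domains of alternating sign meet, since the walls can reconnect in two ways.

Our bound $\delta_*$ depends on $c$. The theorems therefore do not cover fixed speeds $c_0>0$ in the joint limit $\delta_0=\eps\to0$. There, the delay of the instability found in \cite{GKSV} is comparable to the radius of curvature, so the relevant surface should no longer be the one on which $\mu$ vanishes.

Finally, the comparison principle is used throughout, while the computation \eqref{e:comm} at a tip relies only on symmetry. This suggests that convex quenches also expel vortices in the Ginzburg--Landau equation and defects in striped phases. A proof for such systems would need a replacement for Section \ref{s:wake}.

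\end{document}
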